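\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cro}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[The classical Boussinesq system: a short proof]
{A short proof of global well-posedness for the classical Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Molinet, Talhouk and Zaiter proved that the classical Boussinesq system, with or without a fractional dissipation $\epsilon|D|^\lambda$, is unconditionally globally well-posed in $H^s(\R)\times H^{s+1}(\R)$, $s>\frac12$, for data of positive depth, and that its solutions converge in this space as $\epsilon\to0$. We give a short, self-contained proof of their theorem. No energy estimate is performed at a fractional level. Differences of solutions are measured in $H^{-1}\times L^2$, smooth solutions are measured in Sobolev spaces of integer order, and one interpolation argument gives existence and all the continuity statements on an arbitrary time interval. We also show, by an example of blow-up, that the condition on the depth cannot be dropped.
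\end{abstract}

\maketitle

\section{Introduction}
Long waves of small amplitude on a layer of ideal fluid with a flat bottom are modelled by the classical Boussinesq system
\begin{equation}\label{B}
\left\{\begin{array}{lcl}
\zeta_t+u_x+(u\zeta)_x&=&0,\\
u_t+\zeta_x+uu_x-u_{xxt}&=&0.
\end{array}\right.
\end{equation}
Here $x\in\R$, $t\ge0$, $1+\zeta$ is the depth of the fluid and $u$ is its horizontal velocity. This is one member of the four-parameter family of Bona, Chen and Saut \cite{BCS02}.

Schonbek \cite{Sch} observed that an entropy of the shallow water equations gives an a priori bound for \eqref{B}. She used it to construct global weak solutions when $1+\zeta_0>0$. Amick \cite{Ami} then proved regularity and uniqueness for smooth data. Molinet, Talhouk and Zaiter \cite{MTZ} obtained global well-posedness in $H^s\times H^{s+1}$ for every $s>1/2$. They treated the more general system
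\begin{equation}\label{R}
\left\{\begin{array}{lcl}
\zeta_t+u_x+(u\zeta)_x+\epsilon g_\lambda(\zeta)&=&0,\\
u_t+\zeta_x+uu_x-u_{xxt}&=&0,
\end{array}\right.
\end{equation}
where $\epsilon\ge0$, $\lambda\in\,]0,2]$ and $g_\lambda$ is the Fourier multiplier with symbol $|\xi|^\lambda$. Molinet and Talhouk \cite{MT} extended the case $\epsilon=0$ to a variable bottom. We refer to \cite{KS} for a survey.

The local theory in \cite{MTZ,MT} rests on Littlewood--Paley commutator and product estimates in $H^s$ and $H^{s-1}$, applied to an auxiliary regularized system, and on the method of Bona and Smith \cite{BSm}. The global step in \cite{MTZ} also uses kernel bounds for $e^{-tg_\lambda}$, propagation of $W^{2,1}$ regularity, and $L^p$ estimates with $p\to\infty$. The proof below needs none of these. It has three steps.
\begin{enumerate}
\item We estimate solutions in $H^k\times H^{k+1}$, $k\in\N$, by Leibniz's rule, and differences in $H^{-1}\times L^2$, by one integration by parts. Both estimates depend only on the size of $(\zeta,u)$ in $L^\infty\times W^{1,\infty}$.
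\item For smooth solutions we bound this size on any $[0,T]$, using the entropy and a maximum principle.
\item We truncate the datum in frequency and interpolate between the two estimates of the first step, directly on $[0,T]$. Thus no local theory and no continuation argument are needed in $H^s\times H^{s+1}$.
\end{enumerate}

In the second step, the entropy is Schonbek's and the one-sided bound on $u_x$ comes from Amick's argument, as presented in \cite{MTZ}. The third step is nonlinear interpolation in the sense of Tartar \cite{Tar} and Bona and Scott \cite{BSc}. We use it in the form based on Tao's frequency envelopes \cite{Tao} that was given by Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ}, and we prove the few lines that we need. Our contribution is the choice of the two norms, in particular Lemma \ref{lemdif}, and the order of the steps.

\subsection{Statement of the results}
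We write $V=(\zeta,u)$ and $X^s=H^s(\R)\times H^{s+1}(\R)$. For $s>1/2$ the data of positive depth form the set
\[
\cO^s=\{(\zeta,u)\in X^s:\ 1+\zeta>0\text{ on }\R\}.
\]
It is open in $X^s$, since $H^s$ embeds in the continuous functions vanishing at infinity.

\begin{definition}\label{defsol}
Let $s>1/2$ and $T>0$. A solution of \eqref{R} on $[0,T]$ with datum $V_0\in X^s$ is a function $V\in L^\infty(]0,T[;X^s)$ which satisfies \eqref{R} in the sense of distributions, with $V(0)=V_0$.
\end{definition}

The equations give $V_t\in L^\infty(]0,T[;X^{-2})$, so that $V(0)$ is well defined.

\begin{theorem}[\cite{MTZ}]\label{main}
Let $s>1/2$, $\epsilon\ge0$, $\lambda\in\,]0,2]$ and $V_0\in\cO^s$.
\begin{enumerate}
\item System \eqref{R} has a solution $V^{\epsilon,\lambda}\in C(\R_+;\cO^s)$ with datum $V_0$.
\item For every $T>0$, it is the only solution with this datum in $L^\infty(]0,T[;X^s)$.
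\item For every $T>0$, the map $V_0\mapsto V^{\epsilon,\lambda}$ is continuous from $\cO^s$ into $C([0,T];X^s)$, uniformly with respect to $(\epsilon,\lambda)$.
\item For every $T>0$, as $\epsilon\to0$, $V^{\epsilon,\lambda}$ converges in $C([0,T];X^s)$ to the solution of \eqref{B} with datum $V_0$, uniformly with respect to $\lambda$.
\end{enumerate}
\end{theorem}

The condition $1+\zeta_0>0$ is not repeated in the statement of Theorem 1.1 in the arXiv version of \cite{MTZ}. It is announced in the introduction there and assumed in the proof. Without it the statement would be false:

\begin{proposition}\label{blow}
Let $s>1/2$. System \eqref{B} has no solution in $L^\infty_{\rm loc}(\R_+;X^s)$ with datum $(\zeta_0,u_0)=(-2e^{-x^2},0)$.
\end{proposition}

Klein and Saut \cite[Conjecture II]{KS} predicted from numerical simulations that blow-up can occur when the condition fails. See \cite{BG} for singularities in related systems. Proposition \ref{blow} is proved in the Appendix and plays no role in the proof of Theorem \ref{main}.

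\section{Notation and preliminaries}
\subsection{Notation and function spaces}
All functions are real valued. We set $\cro{\xi}=(1+\xi^2)^{1/2}$, $\Lambda=(1-\partial_x^2)^{1/2}$ and
\[
|f|_{H^r}=|\Lambda^rf|_{L^2},\qquad |V|_{X^r}^2=|\zeta|_{H^r}^2+|u|_{H^{r+1}}^2,\qquad X^\infty=\bigcap_rX^r .
\]
The norm of $L^\infty(]0,T[;X^r)$ is denoted by $\|\cdot\|_{L^\infty_TX^r}$, and the scalar product of $L^2$ by $(\cdot,\cdot)$. \emph{Unless otherwise stated, constants are independent of $\epsilon$ and $\lambda$.} The quantity that controls all our estimates is
\[
A(V)=1+|\zeta|_{L^\infty}+|u|_{L^\infty}+|u_x|_{L^\infty}\le C_s(1+|V|_{X^s}),\qquad s>1/2 .
\]

For $N\ge1$, let $S_N$ be the Fourier multiplier by the indicator function of $\{\cro\xi\le N\}$. It is an orthogonal projection in every $X^r$, and for $r\le r'$
\begin{equation}\label{bern}
|S_NV|_{X^{r'}}\le N^{r'-r}|V|_{X^r},\qquad |(1-S_N)V|_{X^r}\le N^{r-r'}|V|_{X^{r'}} .
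\end{equation}

We write \eqref{R} as $V_t=F(V)$, with
\[
F(V)=\Bigl(-u_x-(u\zeta)_x-\epsilon g_\lambda(\zeta),\ -\Lambda^{-2}\partial_x\bigl(\zeta+\tfrac12u^2\bigr)\Bigr).
\]
For each integer $k\ge0$, $F$ is a continuous polynomial map from $X^k$ into $X^{k-2}$. A solution is called \emph{smooth} if it is of class $C^1$ in time with values in every $X^k$.

\subsection{Two elementary estimates}
The only product estimate we use is Moser's inequality for derivatives of integer order (see \cite[Chapter 13, \S3]{Tay}): for $i,j\in\N$,
\begin{equation}\label{moser}
|\partial_x^if\,\partial_x^jh|_{L^2}\le C_{i,j}\bigl(|f|_{L^\infty}|h|_{H^{i+j}}+|h|_{L^\infty}|f|_{H^{i+j}}\bigr).
\end{equation}
The operator $g_\lambda$ is nonnegative in every $H^r$. We also need two standard sign properties, which are proved in the Appendix.

\begin{lemma}\label{lemg}
Let $f\in H^\infty(\R)$.
\begin{enumerate}
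\item We have $g_\lambda(f)\ge0$ at a global maximum of $f$, and $g_\lambda(f)\le0$ at a global minimum.
\item If $1+f>0$, then $(g_\lambda(f),\ln(1+f))\ge0$.
\end{enumerate}
\end{lemma}

\section{Energy estimates and local existence of smooth solutions}
No condition on the depth is imposed in this section.

\subsection{$H^k$ estimate}
\begin{lemma}\label{lemHk}
For $k\in\N$ and $V\in X^\infty$, we have $(F(V),V)_{X^k}\le C_kA(V)|V|_{X^k}^2$.
\end{lemma}
\begin{proof}
The dissipation has the good sign, and $|u_x|_{H^k}\le|V|_{X^k}$. By \eqref{moser},
\[
|\Lambda^{-2}\partial_x(\zeta+\tfrac12u^2)|_{H^{k+1}}\le|\zeta+\tfrac12u^2|_{H^k}\le C_kA(V)|V|_{X^k}.
\]
It remains to bound $(\partial_x^{j+1}(u\zeta),\partial_x^j\zeta)$ for $0\le j\le k$. By Leibniz's rule and an integration by parts, it equals
\[
-\frac12\int_\R u_x(\partial_x^j\zeta)^2+\sum_{i=0}^j\binom{j+1}{i+1}\bigl(\partial_x^iu_x\,\partial_x^{j-i}\zeta,\partial_x^j\zeta\bigr),
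\]
and we conclude by \eqref{moser} with $f=u_x$ and $h=\zeta$.
\end{proof}

\subsection{$H^{-1}$ estimate for a difference}
\begin{lemma}\label{lemdif}
Let $s>1/2$ and let $V,\tilde V\in L^\infty(]0,T[;X^s)$ satisfy
\[
V_t=F(V)+R,\qquad \tilde V_t=F(\tilde V)+\tilde R,\qquad R,\tilde R\in L^\infty(]0,T[;X^{-1}).
\]
If $A(V)\le K$ and $A(\tilde V)\le K$ on $]0,T[$, then
\begin{equation}\label{dif}
\|V-\tilde V\|_{L^\infty_TX^{-1}}\le e^{CKT}\Bigl(|V(0)-\tilde V(0)|_{X^{-1}}+T\|R-\tilde R\|_{L^\infty_TX^{-1}}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
The operator $L=1+\partial_x$ is an isometry from $H^r$ onto $H^{r-1}$. Set
\[
\theta=L^{-1}(\zeta-\tilde\zeta),\qquad v=u-\tilde u,\qquad y=|V-\tilde V|_{X^{-1}}^2=|\theta|_{L^2}^2+|v|_{L^2}^2 .
\]
The difference of the mass fluxes is
\[
(1+\zeta)u-(1+\tilde\zeta)\tilde u=uL\theta+(1+\tilde\zeta)v=L(u\theta)-u_x\theta+(1+\tilde\zeta)v .
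\]
Hence, with $(\rho_1,\rho_2)=R-\tilde R$,
\begin{align*}
\theta_t+(u\theta)_x+\epsilon g_\lambda(\theta)&=L^{-1}\partial_x\bigl(u_x\theta-(1+\tilde\zeta)v\bigr)+L^{-1}\rho_1,\\
v_t&=-\Lambda^{-2}\partial_xL\theta-\tfrac12\Lambda^{-2}\partial_x\bigl((u+\tilde u)v\bigr)+\rho_2 .
\end{align*}
The symbols of $L^{-1}\partial_x$, $\Lambda^{-2}\partial_xL$ and $\Lambda^{-2}\partial_x$ have modulus at most $1$. Moreover $\theta,v\in L^\infty_TH^1$ and $\theta_t,v_t\in L^\infty_TH^{-1}$. So $y$ is absolutely continuous, and we may pair the two equations with $\theta$ and $v$. Since $((u\theta)_x,\theta)=\frac12\int u_x\theta^2$ and $g_\lambda\ge0$, we get
\[
y'\le CKy+2|R-\tilde R|_{X^{-1}}\sqrt y .
\]
Gronwall's lemma gives \eqref{dif}.
\end{proof}

With $R=\tilde R=0$, this proves the uniqueness statement (2) of Theorem \ref{main}.

\subsection{Local existence}
\begin{proposition}\label{proploc}
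Every $V_0\in X^\infty$ gives rise to a unique maximal smooth solution $V$, defined on an interval $[0,T^*[$. If $T<\infty$ and $A(V)\le K$ on $[0,T]\cap[0,T^*[$, then $T^*>T$ and
\begin{equation}\label{tame}
\|V\|_{L^\infty_TX^k}\le e^{C_kKT}|V_0|_{X^k},\qquad k\in\N .
\end{equation}
\end{proposition}
\begin{proof}
We use Friedrichs' method. By the Cauchy--Lipschitz theorem in $S_nX^0$, the problem
\[
W_n'=S_nF(W_n),\qquad W_n(0)=S_nV_0
\]
has a maximal solution. Since $S_nW_n=W_n$, Lemma \ref{lemHk} gives
\[
\frac d{dt}|W_n|_{X^k}^2\le2C_kA(W_n)|W_n|_{X^k}^2 .
\]
Take $k=1$ and use $A(W_n)\le C(1+|W_n|_{X^1})$. It follows that the $W_n$ exist and are uniformly bounded in $X^1$ on $[0,\tau]$, where $\tau=c(1+|V_0|_{X^1})^{-1}$. By Gronwall's lemma they are then uniformly bounded in each $X^k$.

By \eqref{bern}, the error $(S_n-1)F(W_n)$ is $O(1/n)$ in $X^{-1}$, for fixed $\epsilon$. So Lemma \ref{lemdif} shows that $(W_n)$ is a Cauchy sequence in $C([0,\tau];X^{-1})$. It is also a Cauchy sequence in each $C([0,\tau];X^k)$, because $|W|_{X^k}^2\le|W|_{X^{-1}}|W|_{X^{2k+1}}$. Its limit is a smooth solution, unique by Lemma \ref{lemdif}.

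In view of the value of $\tau$, this solution can be continued as long as $|V|_{X^1}$ stays bounded. The last assertion therefore follows from Lemma \ref{lemHk} and Gronwall's lemma.
\end{proof}

\section{A priori estimates and global smooth solutions}
In this section $V$ is a smooth solution with $1+\zeta_0>0$. The depth $w=1+\zeta$ satisfies
\begin{equation}\label{eqw}
w_t+uw_x=-u_xw-\epsilon g_\lambda(\zeta).
\end{equation}

\begin{lemma}\label{lemmax}
Let $a,b\ge0$. If $-a\le u_x\le b$ on $[0,T]\times\R$, then
\[
0<e^{-bt}\inf w_0\le w(t,x)\le e^{at}\sup w_0\qquad\text{on }[0,T]\times\R .
\]
\end{lemma}
\begin{proof}
Since $\zeta\in C([0,T];H^1)$, we have $w\to1$ as $|x|\to\infty$, uniformly in $t$. In particular $0<\inf w_0\le1\le\sup w_0$.

Let $\beta(t)=Me^{a't}$ with $M>\sup w_0$ and $a'>a$. The set $\{w\ge\beta\}$ is compact and does not meet $\{t=0\}$. If it is not empty, take a point $(t_0,x_0)$ in it with $t_0$ minimal. At this point $w=\beta$ and $w_t\ge\beta'$, and $x_0$ is a global maximum of $w(t_0,\cdot)$. Then \eqref{eqw} and Lemma \ref{lemg} give $a'\beta\le w_t\le a\beta$, which is absurd. Hence $w<\beta$, and the upper bound follows.

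For the lower bound take $\beta(t)=me^{-b't}$ with $0<m<\inf w_0$ and $b'>b$. At a first point of $\{w\le\beta\}$ we would have, in the same way, $-b'\beta\ge w_t\ge-b\beta$.
\end{proof}

\begin{proposition}\label{propglob}
If $V_0\in X^\infty$ and $1+\zeta_0>0$, then $T^*=\infty$. For every $T>0$ we have $A(V)\le K$ on $[0,T]$, where $K$ depends only on $T$ and on upper bounds for $|V_0|_{X^0}$ and $A(V_0)$.
\end{proposition}
\begin{proof}
Let $\sigma(w)=w\ln w-w+1$. For $w>0$,
\begin{equation}\label{sigma}
0\le\sigma(w)\le(w-1)^2,\qquad w\le\sigma(w)+2 .
\end{equation}
Indeed $\sigma$ is convex with $\sigma(1)=\sigma'(1)=0$, we have $\ln w\le w-1$, and the minimum of $\sigma(w)-w$ is $1-e$.

By Lemma \ref{lemmax}, $w$ stays between two positive constants on each compact subinterval of $[0,T^*[$. We may thus multiply \eqref{eqw} by $\sigma'(w)=\ln w$, and the second equation of \eqref{R} by $u$. Using Lemma \ref{lemg} we obtain
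\[
\frac d{dt}\int_\R\sigma(w)\le-\int_\R(uw)_x\ln w=\int_\R u\zeta_x,\qquad
\frac12\frac d{dt}|u|_{H^1}^2=-\int_\R u\zeta_x .
\]
Adding and using \eqref{sigma}, we get Schonbek's inequality
\begin{equation}\label{entropy}
\frac12|u(t)|_{H^1}^2+\int_\R\sigma(w(t))\le E:=|V_0|_{X^0}^2 .
\end{equation}
In particular $|u|_{L^\infty}^2\le\frac12|u|_{H^1}^2\le E$.

Next, $\Lambda^{-2}$ is the convolution with $G=\frac12e^{-|x|}$, and $\int G=1$. Differentiating the equation for $u$ therefore gives
\begin{equation}\label{uxt}
u_{xt}=p-G*p,\qquad p=w+\tfrac12u^2 .
\end{equation}
By \eqref{sigma} we have $0<p\le\sigma(w)+2+E/2$. Since $G\le1/2$, \eqref{entropy} yields $0\le G*p\le2+E$. Thus
\[
-(2+E)\le u_{xt}\le w+E .
\]
On $[0,T]\cap[0,T^*[$, the left inequality, Lemma \ref{lemmax} and the right inequality give in turn
\[
-u_x\le a:=A(V_0)+(2+E)T,\qquad 0<w\le e^{aT}A(V_0),
\]
\[
u_x\le A(V_0)+T\bigl(e^{aT}A(V_0)+E\bigr).
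\]
This is the required bound on $A(V)$, and Proposition \ref{proploc} shows that $T^*>T$.
\end{proof}

\section{Global well-posedness in $H^s\times H^{s+1}$}
We now prove statements (1), (3) and (4) of Theorem \ref{main}. Fix $s>1/2$, $T>0$, $V_*\in\cO^s$ and an integer $k\ge s+1$. The letters $M$, $N$, $N'$, $N_0$ denote powers of $2$.

Let $B$ be an open ball of $X^s$ with centre $V_*$ and radius $\delta$, such that the concentric ball $2B$ lies in $\cO^s$. Choose $N_0$ with $|(1-S_{N_0})V_*|_{X^s}<\delta$. Then $S_NV_0\in2B$ for all $V_0\in B$ and $N\ge N_0$. Below, $C$ depends only on $s$, $k$, $T$ and $B$.

\subsection{Existence}
Let $V_0\in B$ and $N\ge N_0$. By Proposition \ref{propglob}, the smooth solution $V_N$ with datum $S_NV_0$ is global, and $A(V_N)\le C$ on $[0,T]$. So \eqref{dif} gives
\[
\|V_N-V_{N'}\|_{L^\infty_TX^{-1}}\le C|(S_N-S_{N'})V_0|_{X^{-1}} ,
\]
and $V_N$ has a limit $V$ in $C([0,T];X^{-1})$. Letting $N'\to\infty$ and recalling \eqref{tame}, we have
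\begin{equation}\label{two}
\|V-V_N\|_{L^\infty_TX^{-1}}\le C|(1-S_N)V_0|_{X^{-1}},\qquad
\|V_N\|_{L^\infty_TX^k}\le C|S_NV_0|_{X^k}.
\end{equation}
To show that the convergence holds in $X^s$, we set
\[
c_N=N^{s+1}\|V-V_N\|_{L^\infty_TX^{-1}}+N^{s-k}\|V_N\|_{L^\infty_TX^k},
\]
\[
d\mu=\cro\xi^{2s}\bigl(|\widehat{\zeta_0}|^2+\cro\xi^2|\widehat{u_0}|^2\bigr)\,d\xi,\qquad
\omega_M(V_0)^2=\int_\R\min\Bigl(1,\frac{\cro\xi}M\Bigr)^2d\mu .
\]
The Fourier transform is normalized so that $\mu(\R)=|V_0|_{X^s}^2$. Thus $\omega_M$ is a norm bounded by $|\cdot|_{X^s}$, and $\omega_M(V_0)\to0$ as $M\to\infty$ by dominated convergence.

Since $s+1\ge1$ and $k-s\ge1$, \eqref{two} implies
\[
c_N^2\le C\int_\R\min\Bigl(\frac N{\cro\xi},\frac{\cro\xi}N\Bigr)^2d\mu .
\]
Summing the geometric series under the integral, we find for $M\ge N_0$
\begin{equation}\label{sum}
\sum_{N\ge M}c_N^2\le C\,\omega_M(V_0)^2 .
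\end{equation}
Writing $V=(V-V_N)+V_N$ and using \eqref{bern}, we get $|(S_{2N}-S_N)V(t)|_{X^s}\le2^{s+1}c_N$. These pieces are orthogonal, so \eqref{sum} gives $|(1-S_M)V(t)|_{X^s}\le C\omega_M(V_0)$. Finally,
\[
V-V_M=(1-S_M)V+\bigl[S_M(V-V_M)-(1-S_M)V_M\bigr],
\]
and by \eqref{bern} the bracket has $X^s$ norm at most $c_M$. Therefore
\begin{equation}\label{key}
\|V-V_M\|_{L^\infty_TX^s}\le C\,\omega_M(V_0),\qquad M\ge N_0 .
\end{equation}

Hence $V_M\to V$ in $C([0,T];X^s)$. As $F$ is continuous from $X^0$ into $X^{-2}$, $V$ solves \eqref{R} with datum $V_0$. Lemma \ref{lemmax}, applied to $V_M$, gives in the limit $1+\zeta\ge e^{-CT}\inf(1+\zeta_0)>0$. Since $V_*$ and $T$ are arbitrary and solutions are unique, statement (1) follows.

\subsection{Continuity with respect to the datum and to $\epsilon$}
Let $\tilde V_0\in B$ and $\tilde\epsilon\ge0$. Denote by $\tilde V$, $\tilde V_M$ and $\tilde c_M$ the objects constructed above from $(\tilde V_0,\tilde\epsilon)$, with the same $\lambda$. Then
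\[
\partial_t\tilde V_M=F(\tilde V_M)+\tilde R,\qquad\tilde R=\bigl((\epsilon-\tilde\epsilon)g_\lambda(\tilde\zeta_M),0\bigr).
\]
By \eqref{tame} and \eqref{bern}, $|\tilde R|_{X^{-1}}\le|\epsilon-\tilde\epsilon|\,|\tilde V_M|_{X^1}\le CM|\epsilon-\tilde\epsilon|$. We apply \eqref{bern} and Lemma \ref{lemdif} to $S_M(V_M-\tilde V_M)$, and \eqref{bern} alone to $(1-S_M)V_M$ and $(1-S_M)\tilde V_M$. This gives
\[
\|V_M-\tilde V_M\|_{L^\infty_TX^s}\le CM^{s+1}\bigl(|V_0-\tilde V_0|_{X^{-1}}+M|\epsilon-\tilde\epsilon|\bigr)+c_M+\tilde c_M .
\]
Combining this with \eqref{sum}, \eqref{key} and $\omega_M(\tilde V_0)\le\omega_M(V_0)+|V_0-\tilde V_0|_{X^s}$, we obtain for all $M\ge N_0$
\begin{equation}\label{final}
\|V-\tilde V\|_{L^\infty_TX^s}\le CM^{s+2}\bigl(|V_0-\tilde V_0|_{X^s}+|\epsilon-\tilde\epsilon|\bigr)+C\,\omega_M(V_0).
\end{equation}
The constant does not depend on $\epsilon$, $\tilde\epsilon$ or $\lambda$, and the last term is as small as we wish for $M$ large. Taking $\tilde\epsilon=\epsilon$ and $\tilde V_0\to V_0$ proves (3). Taking $\tilde V_0=V_0$, $\tilde\epsilon=0$ and $\epsilon\to0$ proves (4). The proof of Theorem \ref{main} is complete. \qed

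\section{Appendix}
\subsection{Proof of Lemma \ref{lemg}}
For $\lambda=2$ we have $g_2(f)=-f''$, and both claims are clear. For $0<\lambda<2$ we use the classical formula (see for instance \cite{DI})
\[
g_\lambda(f)(x)=\kappa_\lambda\int_\R\frac{2f(x)-f(x+y)-f(x-y)}{|y|^{1+\lambda}}\,dy,\qquad\kappa_\lambda>0 .
\]
The numerator is $O(\min(1,y^2))$ in $L^2_x\cap L^\infty_x$, so the integral converges in both spaces. The formula holds because, by scaling, $\int(2-2\cos y\xi)|y|^{-1-\lambda}dy$ is a positive multiple of $|\xi|^\lambda$. Claim (1) follows at once. For (2), set $h=\ln(1+f)\in L^2$. Then
\[
(g_\lambda(f),h)=\kappa_\lambda\iint_{\R^2}\frac{(f(x+y)-f(x))(h(x+y)-h(x))}{|y|^{1+\lambda}}\,dx\,dy\ge0,
\]
since $h$ is an increasing function of $f$. \qed

\subsection{Proof of Proposition \ref{blow}}
Suppose that such a solution exists. By Lemma \ref{lemdif} and Proposition \ref{proploc} it is smooth for all times. By uniqueness $\zeta$ is even and $u$ is odd, so $u(t,0)=0$.

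Let $\Phi(t,\cdot)$ be the flow of $u$. It is an increasing diffeomorphism of $\R$ which fixes $0$. Equation \eqref{eqw} with $\epsilon=0$ gives $w(t,\Phi)\Phi_x=w_0=1-2e^{-x^2}$. This has two consequences. First, the negative part $w^-=\max(-w,0)$ has constant mass
\[
m=\int_\R w_0^-\le2\sqrt{\ln2}<2 .
\]
Second, $w(t,0)=-e^{z(t)}$, where $z(t)=-\int_0^tu_x(\tau,0)\,d\tau$.

The identity \eqref{uxt} does not depend on the sign of $w$. Since $p\ge-w^-$ and $G\le1/2$, it gives
\[
z''=e^z+(G*p)(t,0)\ge e^z-\frac m2,\qquad z(0)=z'(0)=0 .
\]
With $c=1-m/2>0$, we thus have $z''\ge ce^z$ as long as $z\ge0$. It follows that $z'>0$ for all $t>0$, and that $(z')^2\ge2c(e^z-1)$. Hence every $t>0$ satisfies
\[
t\le\int_0^\infty\frac{dz}{\sqrt{2c(e^z-1)}}=\frac\pi{\sqrt{2c}},
\]
a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{ABITZ}
T.~Alazard, N.~Burq, M.~Ifrim, D.~Tataru and C.~Zuily, Nonlinear interpolation and the flow map for quasilinear equations, arXiv:2410.06909.

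\bibitem{Ami}
C.~J.~Amick, Regularity and uniqueness of solutions to the Boussinesq system of equations, {\it J. Differential Equations} {\bf 54} (1984), 231--247.

\bibitem{BG}
H.~Bae and R.~Granero-Belinch\'on, Singularity formation for the Serre--Green--Naghdi equations and applications to $abcd$-Boussinesq systems, arXiv:2001.11937.

\bibitem{BCS02}
J.~L.~Bona, M.~Chen and J.-C.~Saut, Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media. I: Derivation and linear theory, {\it J. Nonlinear Sci.} {\bf 12} (2002), 283--318.

\bibitem{BSc}
J.~L.~Bona and R.~Scott, Solutions of the Korteweg--de Vries equation in fractional order Sobolev spaces, {\it Duke Math. J.} {\bf 43} (1976), 87--99.

\bibitem{BSm}
J.~L.~Bona and R.~Smith, The initial-value problem for the Korteweg--de Vries equation, {\it Philos. Trans. Roy. Soc. London Ser. A} {\bf 278} (1975), 555--601.

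\bibitem{DI}
J.~Droniou and C.~Imbert, Fractal first-order partial differential equations, {\it Arch. Ration. Mech. Anal.} {\bf 182} (2006), 299--331.

\bibitem{KS}
C.~Klein and J.-C.~Saut, Numerical study of the Amick--Schonbek system, arXiv:2311.17517.

\bibitem{MT}
L.~Molinet and R.~Talhouk, Global solutions for the one-dimensional Boussinesq--Peregrine system under small bottom variation, arXiv:2406.04711.

\bibitem{MTZ}
L.~Molinet, R.~Talhouk and I.~Zaiter, The classical Boussinesq system revisited, arXiv:2001.11870; published version in {\it Nonlinearity} {\bf 34} (2021).

\bibitem{Sch}
M.~E.~Schonbek, Existence of solutions for the Boussinesq system of equations, {\it J. Differential Equations} {\bf 42} (1981), 325--352.

\bibitem{Tao}
T.~Tao, Global well-posedness of the Benjamin--Ono equation in $H^1(\R)$, {\it J. Hyperbolic Differ. Equ.} {\bf 1} (2004), 27--49.

\bibitem{Tar}
L.~Tartar, Interpolation non lin\'eaire et r\'egularit\'e, {\it J. Funct. Anal.} {\bf 9} (1972), 469--489.

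\bibitem{Tay}
M.~E.~Taylor, {\it Partial Differential Equations III. Nonlinear Equations}, Applied Mathematical Sciences 117, Springer, 1996.

\end{thebibliography}
\end{document}
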